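\documentclass[epj]{svjour}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\RE}{\operatorname{Re}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{How much of the 3-D picture of the proton is fixed by Compton scattering?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{
Generalized parton distributions (GPDs) depend on one more variable than the Compton form factors through which they are measured. We prove that QCD evolution makes up for the missing variable. At leading twist, with one-loop evolution and leading or next-to-leading coefficient functions, the real part of a Compton form factor, known at one skewness on any interval of $Q^2$, determines the nonsinglet, singlet and gluon GPDs at that skewness for all $x$. The GPDs need only have a square-integrable derivative. The sole exception is one number in each polarized channel, which is fixed by an elastic form factor. We also find the rate of convergence. At leading order, for data of accuracy $\epsilon$ and GPDs of bounded norm, the best possible error on an unpolarized Mellin moment, such as the one in Ji's relation, is $\exp[-(\ln 1/\epsilon)^{1/2+o(1)}]$.
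\PACS{
  {12.38.-t}{Quantum chromodynamics} \and
  {13.60.Fz}{Elastic and Compton scattering}
}
}

\maketitle

\section{Why does uniqueness matter?}

Spatial maps of the proton are built from GPDs at zero skewness $\xi$~\cite{Burkardt}. Deeply virtual Compton scattering (DVCS) gives us something less: Compton form factors (CFFs), which are integrals of GPDs over $x$ at nonzero $\xi$. In his overview of the field, Bacchetta~\cite{Bacchetta} stressed the consequences of this mismatch. Theoretical constraints leave a large freedom in the GPDs, and the passage to $\xi=0$ relies on models.

How much of this freedom would survive perfect data? And how fast does it shrink when the data improve?

Freund proposed long ago to recover the $x$ dependence from the $Q^2$ dependence~\cite{Freund}. Bertone et al.~\cite{Bertone} observed that no complete argument had been given. They constructed ``shadow GPDs,'' whose CFFs vanish at one scale through next-to-leading order (NLO) and remain tiny after evolution. Moffat et al.~\cite{Moffat} showed numerically that evolution constrains a class of such functions, and considered it likely that perfect data would exclude them all. For the $D$-term, both the possibility of an extraction in principle and its poor conditioning were discussed in Refs.~\cite{Dutrieux21,Dutrieux24}.

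The most recent studies work in finite bases~\cite{Cuic,Cloet}. In particular, Clo\"et et al.~\cite{Cloet} use the real and imaginary parts of the proton and neutron CFFs, at many values of $\xi$ and up to 16 scales. Treating their numerical NLO map as exact, they find that the GPDs in their basis are determined up to an ambiguity in the shape of the $D$-term. To our knowledge, uniqueness has not been proved for general GPDs, and no convergence rate is known.

It may seem enough to expand in conformal partial waves, each with its own power of $\alpha_s$. There are two obstacles. First, every partial wave vanishes for $|x|>\xi$, so their sum does not converge to a realistic GPD. Secondly, three infinite sequences of anomalous dimensions enter the same CFF, and a single coincidence among them would produce a GPD that is invisible at all scales.

In the next sections we state our two results, remove the two obstacles, and give the proofs. We then turn to the consequences for 3-D maps and for the nucleon spin, and to what remains open.

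\section{GPDs and Compton form factors}

We fix $0<\xi<1$, the momentum transfer $t$, and the number of flavors $n_f\in\{3,4,5,6\}$. Let $G$ be one of the chiral-even GPDs in the conventions of Ref.~\cite{Diehl}. We set $\sigma=1$ for $H,E$ and $\sigma=-1$ for $\tilde H,\tilde E$. With $G^{q+}(x)=G^q(x)-\sigma G^q(-x)$, DVCS depends on the triple $F=(F_\NS,F_\Sigma,F_g)$, where $F_g=G^g$ and
\begin{equation}
F_\NS=\sum_q\big(e_q^2-\langle e^2\rangle\big)G^{q+},\quad
F_\Sigma=\sum_q G^{q+}.
\end{equation}
Here $\langle e^2\rangle$ is the mean squared quark charge. The quark entries have parity $-\sigma$ in $x$, and the gluon entry has parity $\sigma$.

Let $Y$ be the Hilbert space of functions that vanish for $|x|\ge1$ and have a square-integrable derivative, with norm $\|f\|=\|f'\|_{L^2}$. Let $X\subset Y^3$ be the space of triples with the above parities. Our only assumption on the GPDs is that $F\in X$ at an input scale $Q_0$. This allows cusps such as $(x-\xi)\ln|x-\xi|$ or $|x-\xi|^p$ with $p>1/2$. Physical GPDs are real, but we complexify the spaces when needed.

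The moments of order $N$ are the integrals of $x^{N-1}F_\NS$, $x^{N-1}F_\Sigma$ and $x^{N-2}F_g$. Throughout, $N$ is even for $\sigma=1$ and odd for $\sigma=-1$, and there is no gluon moment for $N=1$. By the Weierstrass theorem, the moments determine $F$.

With $a=\alpha_s(Q^2)/2\pi$, the CFF at a fixed order is
\begin{align}
\cF(Q^2)&=\sum_{j=0}^{j_{\max}} a^j\,c_j\big(F(Q^2)\big),\label{e:cff}\\
c_0(F)&=\int dx\,\frac{F_\NS+\langle e^2\rangle F_\Sigma}{\xi-x-i0}.
\end{align}
We require the $c_j$ to be bounded functionals on $X$. This holds whenever the coefficient functions have at worst simple poles times powers of logarithms at $x=\pm\xi$, because such singularities are derivatives of square-integrable functions. In particular, it holds at leading order (LO) and at NLO (see, e.g., Ref.~\cite{Moutarde}). We write $r_j$ for the linear functional equal to $\RE c_j$ on real $F$.

We write the evolution equations as
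\begin{equation}
\begin{split}
\frac{dF}{d\ln Q^2}&=-\big[k(a)L+a^2B(a)\big]F,\\
\frac{da}{d\ln Q^2}&=-b(a),
\end{split}
\label{e:evol}
\end{equation}
where $L$ is the one-loop kernel. The polynomials $k=a+O(a^2)$ and $b=\beta_0a^2/2+O(a^3)$, with $\beta_0=11-2n_f/3$, are positive for $0<a\le a_0=a(Q_0^2)$. One-loop evolution means $k=a$ and $B=0$. We also allow higher-order kernels that satisfy the following condition.

\medskip\noindent
(B) $B(a)$ is a polynomial whose coefficients are bounded real operators on $X$. They do not mix singlet and nonsinglet, and each moment of $BF$ is a combination of moments of $F$ of equal or lower order.
\medskip

Since the problem is linear, uniqueness is a statement about the difference of two solutions.

\begin{theorem}\label{t:unique}
Let a real $F\in X$ evolve with the one-loop kernel, or with any kernel satisfying {\rm(B)}. For $\sigma=-1$, assume also $\int dx\,F_\Sigma=0$. If $\RE\cF(Q^2)=0$ on a set with an accumulation point in $(Q_0^2,\infty)$, then $F=0$.
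\end{theorem}

The extra condition for $\sigma=-1$ says that the two solutions share the same flavor-singlet axial or pseudoscalar form factor. We shall see that it cannot be dropped.

For data of finite accuracy we take $\sigma=1$. Let $\ell\neq0$ be a finite real combination of moments at the scale $Q_0$, and let $Q_0<Q_1<Q_2$. We define $\omega(\epsilon)$ as the supremum of $|\ell(F)|$ over real input GPDs with
\begin{equation}
\|F\|\le1,\qquad |\RE\cF|\le\epsilon\ \text{ on }[Q_1^2,Q_2^2].
\label{e:omega}
\end{equation}
Under this norm bound, the best worst-case error that any method can reach lies between $\omega$ and $2\omega$. Indeed, $F$ and $-F$ both fit vanishing data, and half the difference of any two fits satisfies Eq.~\eqref{e:omega}.

\begin{theorem}\label{t:rate}
Consider one-loop evolution with one-loop running coupling, and let $\cL=\ln(1/\epsilon)$. For every $\kappa>0$ and all sufficiently small $\epsilon$,
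\begin{equation}
\omega(\epsilon)\le\exp\big(-\kappa\sqrt{\cL}\big).
\label{e:upper}
\end{equation}
With the LO coefficient function, there is also a constant $C$ such that, for all sufficiently small $\epsilon$,
\begin{equation}
\omega(\epsilon)\ge\exp\big(-C\sqrt{\cL\ln\cL}\big).
\label{e:lower}
\end{equation}
\end{theorem}

\section{Evolution}

The one-loop kernels are well known in the light-ray representation (see, e.g., Refs.~\cite{Blumlein,Balitsky,Braun}). To write them in $x$ space we define
\begin{align}
(T_{z,c}f)(x)&=\frac1z f\Big(\frac{x-c\xi}{z}\Big),\quad T_z^\pm=T_{z,\pm(1-z)},\nonumber\\
W[w]&=\frac12\int_0^1dz\int_{z-1}^{1-z}dc\;w(z,c)\,T_{z,c},\nonumber\\
A&=\sum_\pm\int_0^1\frac{z\,dz}{1-z}\,(1-T_z^\pm),
\end{align}
and $(If)(x)=\int_x^1f$. The usual light-ray parameters are related to ours by $z=1-\alpha-\beta$ and $c=\beta-\alpha$. Let $v=(1-z)^2-c^2$ for $\sigma=1$, and $v=0$ for $\sigma=-1$. With $C_F=4/3$ and $C_A=3$, the singlet kernels are
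\begin{align}
L_{qq}&=C_F\big(A-W[1]+\tfrac12\big),\nonumber\\
L_{qg}&=n_f\,\partial_xW[z+v],\nonumber\\
L_{gq}&=-C_F\,I\big(1+2\sigma W[1]\big),\nonumber\\
L_{gg}&=C_A\Big(A+\int_0^1dz\,z\,(T_z^++T_z^-)\nonumber\\
&\qquad\quad-W[4z+3v]+2\Big)-\frac{\beta_0}{2},
\label{e:kernels}
\end{align}
and the nonsinglet kernel is $L_{qq}$.

These kernels are diagonalized by conformal moments (see, e.g., Refs.~\cite{Diehl,BFM}). In terms of Legendre polynomials, the vector $m_NF$ has the entries
\begin{equation*}
\int\frac{dx}{\xi}P_N'\Big(\frac x\xi\Big)F_{\NS,\Sigma},\qquad
\int\frac{dx}{\xi^2}\,\frac{P_N''(x/\xi)}{N-1}\,F_g .
\end{equation*}
One has $m_NL=\Gamma_Nm_N$, where $\Gamma_N$ is the DGLAP matrix
\begin{equation}
\Gamma_N=\begin{pmatrix}
\gamma_N&0&0\\
0&\gamma_N&-\frac{n_fu_N}{N+2}\\[2pt]
0&-\frac{C_Fu_N}{N-1}&\gamma_N^g
\end{pmatrix}.
\label{e:Gamma}
\end{equation}
For $N=1$ the last row and column are absent. With $S_N=\sum_{j=1}^N1/j$,
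\begin{align}
\gamma_N&=\frac83S_N-2-\frac{4}{3N(N+1)},\nonumber\\
\gamma^g_N&=6(S_N-h_N)-\frac{11}{2}+\frac{n_f}{3},\nonumber\\
u_N&=1+\frac{2\sigma}{N(N+1)}.
\end{align}
Here $h_N=\frac1{N(N-1)}+\frac1{(N+1)(N+2)}$ for $\sigma=1$, and $h_N=\frac2{N(N+1)}$ for $\sigma=-1$.

So far everything is standard. The next lemma gives us control over the whole range of $x$, including $|x|>\xi$.

\begin{lemma}\label{l:semi}
The kernel $L$ defines a strongly continuous semigroup $e^{-\tau L}$ on $X$, with $m_Ne^{-\tau L}=e^{-\tau\Gamma_N}m_N$. For $\RE\tau>0$ it is holomorphic and compact, and $\|e^{-\tau L}\|\le e^{K|\tau|}$ for some $K$.
\end{lemma}

\begin{proof}
\emph{Bounded terms.} The operator $T_{z,c}$ multiplies the $L^2$ norm by $z^{-1/2}$ and the norm of $Y$ by $z^{-3/2}$. Hence $\int_0^1dz\,z\,T_z^\pm$ is bounded on $Y$. Since $\xi\partial_xT_{z,c}=-\partial_cT_{z,c}$, integration by parts gives
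\begin{multline}
\xi\partial_xW[w]=W[\partial_cw]\\
-\frac12\int_0^1dz\,\big[w(z,1-z)T_z^+-w(z,z-1)T_z^-\big].
\label{e:parts}
\end{multline}
For polynomial $w$ the right-hand side is bounded on $L^2$, so $W[w]$ is bounded on $Y$. For $w=z+v$ both boundary values equal $z$, so the right-hand side of Eq.~\eqref{e:parts} is itself bounded on $Y$. Finally, $I$ acts in Eq.~\eqref{e:kernels} only on functions with zero integral, which it maps boundedly into $Y$. Therefore $L$ equals $\mathrm{diag}(C_F,C_F,C_A)A$ plus a bounded operator.

\emph{The operator $A$.} We identify $f\in Y$ with $h=f'\in L^2(\mathbb R)$. Then $U_z^\pm=z^{3/2}T_z^\pm$ is the unitary dilation about $\pm\xi$. We can write $U_z^\pm=z^{i\Theta_\pm}$ with $\Theta_\pm$ self-adjoint on $L^2(\mathbb R)$. Each term of $A$ is the following function of $\Theta_\pm$:
\begin{equation}
\int_0^1dz\,\frac{z-z^{-1/2+i\theta}}{1-z}=\psi(\tfrac12+i\theta)-\psi(2).
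\end{equation}
Its imaginary part, $\frac\pi2\tanh\pi\theta$, is bounded. Up to a constant, the real parts give the quadratic form
\begin{equation}
q(h)=\frac12\sum_\pm\int_0^1d\nu(z)\,\|h-U_z^\pm h\|_{L^2}^2,
\end{equation}
with $d\nu=dz/[\sqrt z\,(1-z)]$. On $Y$ this form is nonnegative, finite on smooth functions, and closed by Fatou's lemma. It thus defines a nonnegative self-adjoint operator~\cite{Kato}, which commutes with $x\to-x$. We obtain $L=L_0+V$ on $X$, with $L_0\ge0$ self-adjoint and $V$ bounded.

\emph{Compactness.} Let $M^\pm$ be the average of $U_z^\pm$ over $[\frac12,z_0]$ with weight $d\nu$. By Jensen's inequality,
\begin{equation}
\|h-M^\pm h\|_{L^2}^2\le\frac{2q(h)}{\nu([\frac12,z_0])},
\label{e:jensen}
\end{equation}
and the denominator diverges as $z_0\to1$. In $(M^+h)(x)$ with $-1\le x\le0$, we change the integration variable from $z$ to $x'=\xi+(x-\xi)/z$. Since $|dx'/dz|\ge\xi$, the resulting integral kernel is bounded. The same holds for $M^-$ and $0\le x\le1$. Thus $\mathbf 1_{x<0}M^++\mathbf 1_{x>0}M^-$ is Hilbert--Schmidt on $L^2(-1,1)$. By Eq.~\eqref{e:jensen}, it tends to the identity uniformly on the set $q(h)+\|h\|^2_{L^2}\le1$. This set is therefore relatively compact. It follows that $L_0$ has compact resolvent and that $e^{-\tau L_0}$ is compact for $\RE\tau>0$.

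\emph{The semigroup.} In the Dyson series of $e^{-\tau(L_0+V)}$, the $n$th term is holomorphic and compact, with norm at most $\|V\|^n|\tau|^n/n!$. This proves the last sentence of the lemma.

It remains to check the moments. Each of them is a scalar product with a piecewise polynomial $h$, for which $\|h-U_z^\pm h\|_{L^2}=O(\sqrt{1-z})$. The $z$ integral in $A$ then converges absolutely under the moment, and can be carried out on its polynomial weight. Hence $m_NL=\Gamma_Nm_N$ on the domain of $L$. Since moments determine $F$, the semigroup is the usual GPD evolution. \qed
\end{proof}

\section{Anomalous dimensions}

We now exclude accidental degeneracies. The main step adapts the classical proof that harmonic numbers are not integers.

\begin{lemma}\label{l:distinct}
For fixed $\sigma$, the eigenvalues of all the matrices $\Gamma_N$ are pairwise distinct, except for the double eigenvalue $0$ of $\Gamma_1$.
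\end{lemma}

\begin{proof}
Let $\lambda_N^-<\lambda_N^+$ be the singlet eigenvalues, and first take $N\ge3$. The difference $\Delta_N=\gamma^g_N-\gamma_N$ satisfies
\begin{align*}
\Delta_N&\ge\tfrac{10}{3}S_4-\tfrac7{10}-\tfrac52>\tfrac83&&(\sigma=1),\\
\Delta_N&\ge\tfrac{10}{3}S_3-\tfrac89-\tfrac52>\tfrac83&&(\sigma=-1).
\end{align*}
The product $\rho_N$ of the off-diagonal entries is positive. It is below $10/N^2$ for $\sigma=1$ and below $8/N^2$ for $\sigma=-1$. We have $\lambda_N^-=\gamma_N-\delta_N$ and $\lambda_N^+=\gamma_N^g+\delta_N$, where $\delta_N(\Delta_N+\delta_N)=\rho_N$. Thus $0<\delta_N<1/N$.

Both $\gamma_N-\gamma_{N-2}$ and $\gamma^g_{N+2}-\gamma^g_N$ exceed $1/N$, so
\begin{equation}
\gamma_{N-2}<\lambda_N^-<\gamma_N,\qquad \lambda_N^+<\lambda_{N+2}^+ .
\end{equation}
Also, $\lambda_2^-=0<\gamma_2=16/9$. Leaving $\lambda_2^+$ aside for the moment, the only possible coincidence is $\lambda_N^+\in\{\gamma_M,\lambda_M^-\}$ with $N\ge3$.

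Suppose that it occurs. Then $\gamma_M>\gamma_N^g>\gamma_N+8/3$. For $M\le5N/2$ we have $\gamma_M-\gamma_N\le\frac83\ln\frac52+\frac19<\frac83$. Hence $M>5N/2$, and we choose a prime $p$ as follows.

For $\sigma=1$ we have $M\ge2N+4$. We also have $M\ge18$, because $\gamma_{16}<7.1<7.3\le\gamma_4^g$. For $M\ge17$ the interval $(M/2,M]$ contains at least three primes~\cite{Ramanujan}. We take one different from $M-1$ and $M/2+1$. It divides none of $M-1,M,M+1,M+2$.

For $\sigma=-1$ we have $M\ge2N+3\ge9$. Bertrand's postulate gives a prime strictly between $n$ and $2n-2$ for every $n>3$, so we can take $(M+1)/2<p<M-1$. This prime divides neither $M$ nor $M+1$. The denominators $M-1$ and $M+2$ in $\Gamma_M$ cancel against $u_M$.

In both cases $p>N+2$, $p\ge7$ and $p\le M<2p$. So $p$ divides no denominator in $\Gamma_N$, and in $\Gamma_M$ it appears in a denominator only through the single term $1/p$ of $S_M$. Consequently,
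\begin{equation}
p\,(\Gamma_M\otimes1-1\otimes\Gamma_N)\equiv
\mathrm{diag}(\tfrac83,\tfrac83,6)\otimes1
\end{equation}
modulo $p$. The right-hand side is invertible modulo $p$, so the left-hand side has nonzero determinant. Thus $\Gamma_M$ and $\Gamma_N$ have no common eigenvalue, a contradiction.

Finally, consider $\lambda_2^+=(16+3n_f)/9$, which is smaller than $\lambda_4^+$. We have $3.2<\lambda_4^-<\gamma_4=157/45$ and $\lambda_6^->4.3$. For $n_f=3,4$, the value $\lambda_2^+$ lies strictly between $\gamma_2$ and $\lambda_4^-$. For $n_f=6$ it lies strictly between $\gamma_4$ and $\lambda_6^-$. For $n_f=5$ it could only equal $\lambda_4^-$. But then $(\gamma_4-\lambda_2^+)(\gamma_4^g-\lambda_2^+)=407/2025$, which differs from $\rho_4=121/270$. \qed
\end{proof}

\section{Uniqueness}

For $\sigma=-1$ we restrict $X$ to the invariant subspace $\int dx\,F_\Sigma=0$, which removes the double eigenvalue. By Lemma~\ref{l:distinct}, we can then list all eigenvalues as $0=\lambda_1<\lambda_2<\cdots$, with $\lambda_k\to\infty$.

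The conformal partial waves are
\begin{equation}
p_N(x)=\frac{2N+1}{2N(N+1)}\Big(1-\frac{x^2}{\xi^2}\Big)P_N'\Big(\frac x\xi\Big)
\end{equation}
for $|x|<\xi$, and zero elsewhere. If $(v_1,v_2,v_3)$ is a real eigenvector of $\Gamma_N$ with eigenvalue $\lambda_k$, we set
\begin{equation}
\Phi_k=\big(v_1p_N,\ v_2p_N,\ (N-1)v_3\,Ip_N\big)\in X .
\end{equation}
By orthogonality, $m_M\Phi_k=\delta_{MN}(v_1,v_2,v_3)$. The left eigenvectors give combinations of moments $\varphi_k$ with $\varphi_j(\Phi_k)=\delta_{jk}$ and $\varphi_ke^{-\tau L}=e^{-\tau\lambda_k}\varphi_k$. The $\varphi_k$ separate the points of $X$, so $e^{-\tau L}\Phi_k=e^{-\tau\lambda_k}\Phi_k$.

Every mode is visible in the real part of the CFF. Using $\int_{-1}^1dy\,(1+y)P_N'(y)=2$, we find
\begin{equation}
r_0(\Phi_k)=\frac{2N+1}{N(N+1)}\big(v_1+\langle e^2\rangle v_2\big)\neq0.
\label{e:visible}
\end{equation}
Indeed, the eigenvector is either purely nonsinglet or purely singlet. In the second case $v_2\ne0$, because the off-diagonal entries of $\Gamma_N$ do not vanish.

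The modes do not span $X$, but they do govern the limit of large scales. Let $\Pi_\Lambda=1-\sum_{\lambda_k\le\Lambda}\Phi_k\varphi_k$. On the range of $\Pi_\Lambda$ the operator $e^{-L}$ is compact. Each of its eigenvectors there has some $\varphi_j\neq0$ with $\lambda_j>\Lambda$, and so has eigenvalue $e^{-\lambda_j}$. The spectral radius is therefore less than $e^{-\Lambda}$. For some $\Lambda'>\Lambda$ and all $\tau\ge0$, this gives
\begin{equation}
\|e^{-\tau L}\Pi_\Lambda\|\le C_\Lambda\,e^{-\Lambda'\tau}.
\label{e:remainder}
\end{equation}
The asymptotic dominance of the lowest partial wave is classical (see, e.g., Ref.~\cite{Radyushkin}). Equation~\eqref{e:remainder} extends it to any number of waves, in a norm that controls the CFF.

\medskip\noindent
\emph{Proof of Theorem~\ref{t:unique}.}
The variable $\tau=\int_a^{a_0}da'\,k(a')/b(a')$ is an increasing analytic function of $Q^2$, and it covers $[0,\infty)$. In this variable $a=O(e^{-\beta_0\tau/2})$, and Eq.~\eqref{e:evol} becomes
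\begin{equation}
F(\tau)=e^{-\tau L}F(0)+\int_0^\tau ds\,e^{-(\tau-s)L}Z(s)F(s).
\label{e:duhamel}
\end{equation}
Here $Z=-a^2B(a)/k(a)$ has norm $O(e^{-\beta_0\tau/2})$. Following the solution to $\tau=\infty$ at fixed $n_f$ is only a mathematical device and requires no data there.

The operator $Z$ is holomorphic near every segment $[0,\tau_0]$. By Lemma~\ref{l:semi}, the iteration of Eq.~\eqref{e:duhamel} along rays converges uniformly in a thin sector around that segment. Thus $\RE\cF$ is real analytic for $\tau>0$. By hypothesis, it then vanishes for all $\tau>0$.

Suppose that $F(0)\neq0$, so that a moment of some order $N$ is nonzero. The moments up to order $N$ obey a finite linear system with bounded coefficients, and cannot all decay faster than every exponential. By Gronwall's inequality, $\|F(\tau)\|$ grows at most exponentially. Hence
\begin{equation}
\bar\lambda=\sup\{\lambda:\ \|F(\tau)\|=O(e^{-\lambda\tau})\}
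\end{equation}
is finite. Choose $\Lambda\in(\bar\lambda,\bar\lambda+\beta_0/2)$ different from all $\lambda_k$. Then $\|ZF\|=O(e^{-\Lambda\tau})$. Equations~\eqref{e:remainder} and~\eqref{e:duhamel} give
\begin{align}
F(\tau)&=\sum_{\lambda_k<\Lambda}b_k\,e^{-\lambda_k\tau}\Phi_k+O(e^{-\Lambda\tau}),\\
b_k&=\varphi_k\big(F(0)\big)+\int_0^\infty ds\,e^{\lambda_ks}\varphi_k\big(Z(s)F(s)\big).\nonumber
\end{align}
Since $\Lambda>\bar\lambda$, some $b_k$ is nonzero. For the first such $k$,
\begin{equation}
\lim_{\tau\to\infty}e^{\lambda_k\tau}\RE\cF=b_k\,r_0(\Phi_k)\neq0
\label{e:limit}
\end{equation}
by Eq.~\eqref{e:visible}. This is a contradiction. \qed
\medskip

The exception in the polarized case really occurs. At LO the triple $(-\langle e^2\rangle p_1,\,p_1,\,0)$ does not evolve and has zero CFF. It is the only such triple up to a factor: subtracting a multiple of it from any other one, we can arrange $\int dx\,F_\Sigma=0$ and apply the theorem.

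Theorem~\ref{t:unique} also tolerates unknown power corrections. We may add to $\RE\cF$ any function that is real analytic for $Q>Q_0$ and is $O(Q^{-\delta})$ for some $\delta>0$. Such a term decays faster than every exponential in $\tau$, so it does not affect Eq.~\eqref{e:limit}.

\section{Stability}

The proof above uses analytic continuation, which amplifies errors. Theorem~\ref{t:rate} says by how much. In this section $F$ denotes the input GPD and $a=a_0e^{-\beta_0\tau/2}$. The data cover $[\tau_1,\tau_2]$, and $C$ denotes constants independent of $F$ and $\epsilon$.

\medskip\noindent
\emph{Proof of Eq.~\eqref{e:upper}.}
We use the classical two-constants argument. Let $F$ satisfy Eq.~\eqref{e:omega}. By Lemma~\ref{l:semi}, the function
\begin{equation}
f(\tau)=\sum_ja_0^j\,e^{-j\beta_0\tau/2}\,r_j(e^{-\tau L}F)
\end{equation}
continues $\RE\cF$ to the right half-plane, with $|f|\le Ce^{K|\tau|}$ and $C\ge1$.

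Consider the half-disc $\RE\tau>0$, $|\tau|<R$, with $R>4\tau_2$. Its Green function with a real pole $s$ is
\begin{equation}
g(\tau,s)=\ln\Big|\frac{\tau+s}{\tau-s}\Big|-\ln\Big|\frac{R^2+s\tau}{R^2-s\tau}\Big| .
\end{equation}
The function $u(\tau)=\int_{\tau_1}^{\tau_2}ds\,g(\tau,s)$ is continuous, is harmonic off $[\tau_1,\tau_2]$, and vanishes on the boundary. Since $g\le\ln(1+2s/|\tau-s|)$, it is bounded by a number $u_0$ independent of $R$. For real $\tau\in[R/4,R/2]$,
\begin{equation}
g(\tau,s)\ge2s\Big(\frac1\tau-\frac{\tau}{R^2}\Big)\ge\frac{3s}{R}.
\end{equation}

The subharmonic function $\ln|f|-\ln C-KR$ is at most $0$ in the half-disc and at most $-\cL$ on $[\tau_1,\tau_2]$. By the maximum principle it is at most $-\cL u/u_0$. Hence
\begin{equation}
|f(\tau)|\le C\exp(KR-\chi\cL/R)
\end{equation}
on $[R/4,R/2]$, where $\chi>0$ depends only on $\tau_1,\tau_2$. We fix a large $\Lambda$ and choose $R^2=\chi\cL/(K+\Lambda)$. The bound becomes $|f|\le Ce^{-\Lambda R}$.

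On the other hand, Eq.~\eqref{e:remainder} gives, uniformly in $F$,
\begin{equation}
f(\tau)=\sum_{\mu<\Lambda}f_\mu\,e^{-\mu\tau}+O(e^{-\Lambda\tau}).
\label{e:expansion}
\end{equation}
Here $\mu$ runs over the distinct values of $\lambda_k+j\beta_0/2$. We evaluate Eq.~\eqref{e:expansion} at $\tau=R/4,\,R/4+1,\dots$, taking as many points as there are terms. For small $\epsilon$ all of them lie below $R/2$. Inverting a Vandermonde matrix that does not depend on $R$, we get $|f_\mu|\le Ce^{-(\Lambda-\mu)R/4}$.

The coefficient $f_{\lambda_k}$ equals $r_0(\Phi_k)\varphi_k(F)$ plus a combination of the $\varphi_l(F)$ with $l<k$. The functional $\ell$ is a combination of $\varphi_1,\dots,\varphi_m$ for some $m$. By Eq.~\eqref{e:visible} and induction on $k$,
\begin{equation}
|\ell(F)|\le C\exp\Big[-\frac{\Lambda-\lambda_m}{4}\sqrt{\frac{\chi\cL}{K+\Lambda}}\,\Big].
\end{equation}
The coefficient of $\sqrt\cL$ exceeds $\kappa$ if $\Lambda$ is large enough. \qed

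\medskip\noindent
\emph{Proof of Eq.~\eqref{e:lower}.}
Reference~\cite{Dutrieux24} cancels low partial waves against each other at one scale. We instead cancel one wave against many high ones, over the whole range of scales.

Choose a mode $\Phi$ with $\ell(\Phi)\ne0$, normalized to $c_0(\Phi)=1$, and let $\lambda\ge0$ be its eigenvalue. Let $\Psi_N$ be the nonsinglet mode with $c_0(\Psi_N)=1$. Its derivative is $-N(N+1)P_N(x/\xi)/2\xi$ for $|x|<\xi$. Since $\gamma_N=\frac83\ln N+O(1)$,
\begin{equation}
\|\Psi_N\|\le CN^{3/2}\le Ce^{\gamma_N}.
\label{e:norm}
\end{equation}

Let $n$ be a large integer and $\eta=\min(\frac12,\frac1{3\tau_2})$. Set
\begin{equation}
s_k=8\ln n+\eta k^2/n,\qquad k=1,\dots,n.
\end{equation}
The spacing of the $\gamma_N$ is $O(1/N)$, which is $O(n^{-3})$ above $8\ln n$. We can thus choose $N_k$ such that $y_k=\gamma_{N_k}-\lambda$ equals $s_k+O(n^{-3})$. We define
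\begin{equation}
F_n=\Phi-\sum_{k=1}^nd_k\Psi_{N_k},\qquad d_k=\prod_{j\ne k}\frac{y_j}{y_j-y_k}.
\label{e:shadow}
\end{equation}
For large $n$, orthogonality gives $\ell(F_n)=\ell(\Phi)$.

The $d_k$ are the Lagrange weights for extrapolation from the nodes $y_k$ to $y=0$. The remainder formula, applied to $e^{-\tau y}$, gives
\begin{equation}
|\cF|=e^{-\lambda\tau}\Big|1-\sum_kd_ke^{-\tau y_k}\Big|\le\frac{\tau^n}{n!}\prod_ky_k .
\end{equation}
Replacing $y$ by $s$ changes each factor in this product and in $d_k$ by $1+O(n^{-2})$. For large $n$, the products therefore change by less than a factor $2$. The product formula for $\sinh$ gives
\begin{equation}
P\equiv\prod_{j=1}^n\Big(1+\frac{8n\ln n}{\eta j^2}\Big)\le e^{\pi\sqrt{8n\ln n/\eta}}.
\label{e:P}
\end{equation}
Since $\prod_ks_k=P(\eta/n)^n(n!)^2$, we obtain
\begin{equation}
|\cF|\le2P(\eta\tau)^n\le2Pe^{-n},\qquad 0\le\tau\le\tau_2.
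\end{equation}
Likewise,
\begin{align}
|d_k|&\le2P\prod_{j\neq k}\frac{j^2}{|j^2-k^2|}
=\frac{4P\,(n!)^2}{(n-k)!\,(n+k)!}\nonumber\\
&=4P\prod_{i=1}^k\Big(1-\frac{k}{n+i}\Big)\le4P\,e^{-k^2/(2n)}.
\end{align}
By Eq.~\eqref{e:norm}, $\|\Psi_{N_k}\|\le Cn^8e^{\eta k^2/n}$. Since $\eta\le1/2$, it follows that $\|F_n\|\le Cn^9P$, where we may take $C\ge2$. For $n=\lceil\cL\rceil$, the GPD $F_n/(Cn^9P)$ satisfies Eq.~\eqref{e:omega}. Thus $\omega\ge|\ell(\Phi)|/(Cn^9P)$, and Eq.~\eqref{e:P} gives the claim. \qed

\section{3-D maps and nucleon spin}

Theorem~\ref{t:unique} makes no use of polynomiality. Adding it, we can reach zero skewness. Suppose that $\RE\mathcal H$ is known at fixed $t$ on an open region of the $(\xi,Q^2)$ plane, however small, and that the GPDs belong to $X$ there. Every moment of $H_\NS$, $H_\Sigma$ and $H_g$ is then known on an interval of $\xi$. Being a polynomial in $\xi$, it is known for all $\xi$. The three GPDs are thus fixed at every skewness, including their $D$-terms and their values at $\xi=0$, $x\ne0$. Within our setting, the ``deskewing'' discussed in Ref.~\cite{Bacchetta} needs no model in principle.

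The same holds for $E$. For $n_f=3$, neutron data and isospin symmetry further separate the charge-even $u$, $d$ and $s$ distributions.

For angular momentum a single skewness is enough, because the $\xi$ dependence cancels in Ji's relation~\cite{Ji}. In our notation,
\begin{equation}
\begin{split}
J_q(t)&=\frac14\int_{-1}^1dx\,x\,(H_\Sigma+E_\Sigma),\\
J_g(t)&=\frac14\int_{-1}^1dx\,(H_g+E_g).
\end{split}
\end{equation}
Both are determined by $\RE(\mathcal H+\mathcal E)$, at the rate given in Theorem~\ref{t:rate}. The limit $t\to0$ remains a separate step. At LO, the error decreases faster than any power of $1/\ln(1/\epsilon)$, but more slowly than any power of $\epsilon$. This reconciles uniqueness with the nearly invisible GPDs of Ref.~\cite{Bertone}.

For the gravitational form factor related to pressure, the limitation goes further. The GPD in Eq.~\eqref{e:shadow} vanishes for $|x|>\xi$. Its quark entries depend only on $x/\xi$, and its gluon entry is $\xi$ times such a function. It is therefore a $D$-term~\cite{PolyakovWeiss}, which can be added to $H$ and subtracted from $E$ at all $\xi$. Its LO CFF is real and independent of $\xi$. It preserves polynomiality, the collinear distributions, the electromagnetic form factors, and all positivity bounds in the region $|x|>\xi$. For this form factor, with the norm taken at a reference skewness, Eq.~\eqref{e:lower} thus holds even if all these constraints are imposed and the complex CFFs are measured at every $\xi$.

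\section{Further topics}

Beyond one-loop evolution, Theorem~\ref{t:unique} is conditional. The triangular structure in (B) is the usual mixing of local operators. Boundedness expresses the expectation that the only unbounded part of the kernel is the cusp term, proportional to the one-loop one. We have not verified it for the two-loop $\overline{\mathrm{MS}}$ kernels~\cite{BFM,Braun}.

Theorem~\ref{t:rate} fixes the exponent $1/2$, but its two bounds do not match at the level of the factor $\sqrt{\ln\cL}$. The lower bound is proved only at LO. The constants depend on $\xi$ and on the range of $Q^2$, and we have not evaluated them. The theorem is thus not a forecast for any particular experiment, for which numerical studies such as Refs.~\cite{Moffat,Cuic,Cloet} remain necessary.

Finally, the real part is essential at a single skewness, since the imaginary part does not see the modes $\Phi_k$. Charge-odd distributions, and nonsinglet combinations other than $F_\NS$, do not enter the CFF at all. They must come from other targets, other processes, or lattice QCD.

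\end{document}
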